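# Analytic solution and singularities of the nonlinear Gribov-Levin-Ryskin-Mueller-Qiu evolution equations for nuclear parton distribution functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the GLR-MQ equations for nuclear parton distribution functions (nPDFs) analytically in the small-$x$ limit, to all orders in gluon recombination. The running coupling, quark-gluon mixing and the complete NLO or NNLO splitting functions are retained. For inputs with power-like or double-logarithmic growth, we prove that the ratio of the nonlinear and linear gluon distributions tends to a universal function $f(\tau)$, where $\tau\propto A^{1/3}G(x,Q_0^2)\ln(Q^2/Q_0^2)$ and $\tau f''+2f'+f^2=0$. The solution ends at two singularities: one in downward evolution, at a universal value $4.6<-\tau\le 4.8$, and one in upward evolution, after the gluon distribution has turned negative. For power-like inputs and finite intervals of $Q$, we obtain the nPDFs as a convergent series in $A^{1/3}x^{-\lambda}$. We also prove that for such inputs the Zhu-Ruan equations, which include antishadowing, have no solution with $G=O(x^{-a})$, $a<1$, on any interval of $Q$.

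## I. Introduction

Collinear factorization in QCD expresses hard cross sections through parton distribution functions (PDFs), whose scale dependence follows from the linear DGLAP equations [1]. At small momentum fraction $x$, the growing gluon density makes recombination important, especially in nuclei of large mass number $A$. The Gribov-Levin-Ryskin-Mueller-Qiu (GLR-MQ) equations account for it by a term quadratic in the gluon distribution [2,3].

These equations have long been studied numerically [4,5]. Rausch, Guzey and Klasen [6] solved them for nPDFs at next-to-leading order (NLO), for $x\ge10^{-5}$ and $2\le Q\le10$ GeV. They found that the correction grows with $1/x$ and $A$, is much larger in downward than in upward evolution, and is similar for two sets of input nPDFs. Duwentäster et al. [7] then fitted proton PDFs at NNLO using the equations of Zhu and Ruan [8], which add antishadowing terms.

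Analytic work has relied on simplifications. Regge-type solutions prescribe the $x$ dependence [9], and Ref. [10] evaluates the recombination term with the linear gluon distribution. Cai, Wang and Chen [11] found one exact traveling wave of the double-logarithmic equation at fixed coupling and without quarks, and left those two restrictions open.

In this work we treat the initial value problem of Ref. [6] without these simplifications. Theorem 1 gives the limiting form of the nonlinear correction and the sharp boundary of the region where a solution exists. Theorem 2 gives the correction over a finite range of $Q$. Theorem 3 shows that antishadowing does not remove the breakdown and instead spreads it to all $x$. To our knowledge, these results are new. The nonexistence proofs adapt the test-function method of Kaplan and of Mitidieri and Pohozaev [12].

In Sec. II, we reduce the evolution to one integral equation and construct the function $f$. Section III contains the theorems, their proofs and the consequences for $F_2^A$ and $F_L^A$. We conclude in Sec. IV.

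## II. Analytic solution of GLR-MQ evolution equations

Let $y=\ln(1/x)$ and $t=\ln(Q^2/Q_0^2)$. Let $u=(\Omega,G)^T$ be the quark singlet and gluon momentum densities per nucleon, extended by zero to $y<0$. The equations of Ref. [6] are

$$
\partial_tu=P\otimes u-\kappa(t)\begin{pmatrix}K_F*G^2\\K_G*G^2\end{pmatrix},\qquad \kappa(t)=\frac{81}{16}\frac{A}{R^2}\frac{\alpha_s^2(Q^2)}{Q^2}.\tag{1}
$$

Here $*$ is convolution in $y$, $K_F=\delta(y)/30$, and $K_G$ is the unit step function. For a radius $R\propto A^{1/3}$ one has $\kappa\propto A^{1/3}$. We keep $t$ in a fixed bounded range where $\alpha_s$ is regular. The letter $C$ denotes constants that may change from line to line.

The Laplace transform in $y$ turns $P\otimes$ into the matrix $\gamma(t,\omega)=\int_0^1dv\,v^\omega P(v,t)$. Through NNLO in the $\overline{\rm MS}$ scheme, $vP(v)$ consists of diagonal terms $1/(1-v)_+$ and $\delta(1-v)$, and of functions with at most logarithmic end-point singularities [13]. The transforms of the latter decay as $1/|\omega|$ up to logarithms. Hence there are $c_\gamma$ and $m$ such that, for ${\rm Re}\,\omega\ge\sigma$ and $0<\sigma\le1$,

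$$
\|\gamma\|\le c_\gamma\ln(1+|\omega|)+C\sigma^{-m},\qquad|\gamma_{GF}|\le C\sigma^{-m}(1+|\omega|)^{-3/4}.\tag{2}
$$

We use no other property of the splitting functions. Flavor thresholds with continuous matching, as at NLO, are allowed. At NNLO we fix the number of flavors. By Gronwall's inequality, the linear evolution matrix obeys

$$
\|U(t,t';\omega)\|\le e^{C\sigma^{-m}|t-t'|}(1+|\omega|)^{c_\gamma|t-t'|}.\tag{3}
$$

A *solution on $[x,1]$* is a weak solution of Eq. (1) with $G$ bounded on that interval between $Q_0$ and $Q$. The linear problem with a given source has exactly one distributional solution supported in $y\ge0$. Existence follows from Eq. (3), and uniqueness follows by pairing with the adjoint evolution. Equation (1) is therefore equivalent to its Duhamel form.

The input $u_0=(\Omega_0,G_0)^T$ is locally Lipschitz in $y$ and vanishes at $y=0$. For $y\to\infty$ we assume

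$$
G_0=Ne^{S(y)}[1+o(1)],\quad G_0'=S'G_0[1+o(1)],\quad|\Omega_0|\le C|G_0|,\quad|\Omega_0'|\le C|G_0'|,\tag{4}
$$

where $N\ne0$ and

$$
S=\lambda_0y+\beta y^\mu+\beta'\ln y,\qquad0\le\lambda_0<1,\quad0<\mu<1,\quad\beta>0\ \text{ if }\lambda_0=0.
$$

This class includes double-logarithmic growth [14], for which $\lambda_0=0$ and $\mu=1/2$. We call the input *power-like* if $S=\lambda y$ with $0<\lambda<1$.

Fix a large base point $Y$ and define

$$
\lambda=S'(Y),\quad z=\lambda(y-Y),\quad t=\theta s,\quad\theta=\frac{\lambda}{\kappa(0)G_0(Y)},\quad(q,g)=\frac{(\Omega,G)}{G_0(Y)}.\tag{5}
$$

The small parameter is $\varepsilon=|\theta|\lambda^{-m-1}$. At fixed $A$, it vanishes faster than any power of $1/Y$. We also set $\rho(s)=\kappa(\theta s)/\kappa(0)=1+O(\varepsilon)$, and let $p=\omega/\lambda$ be the variable conjugate to $z$. The rescaled kernels have transforms $\hat k_G=1/p$ and $\hat k_F=\lambda/30$.

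Let $X^r$ be the space of functions $\psi$ on a half-line $z\le z_1$ for which $e^{-z/2}\psi$ is the restriction of an element of the Sobolev space $H^r(\mathbb R)$. It carries the quotient norm. We use two standard facts:

- For $r>1/2$, $X^r$ is an algebra and $|\psi(z)|\le Ce^{z/2}\|\psi\|_r$.
- A multiplier that is analytic and $O((1+|p|)^j)$ in ${\rm Re}\,p\ge1/2$ uses only values at smaller $z$, and maps $X^r$ boundedly to $X^{r-j}$.

**Lemma 1.** *For $z_1\le0$ and $Y\to\infty$, the rescaled input $g_0$ tends to $e^z$ in $X^1$, and $q_0$ stays bounded in $X^1$.*

*Proof.* At fixed $z$ we have $S'(y)/S'(Y)\to1$, so $g_0$ and $\partial_zg_0$ tend to $e^z$ pointwise. Choose $y_0$ such that $S'(y)\ge3\lambda/4$ for $y_0\le y\le Y$. Then $|g_0|+|q_0|\le Ce^{3z/4}$. The same bound holds for $y\le y_0$, where $u_0$ is bounded.

The bounds on the derivatives carry an extra factor. It is bounded for $y\ge Y/2$. For $y\le Y/2$ it is at most $C/\lambda$, which is polynomially bounded in $|z|$ because $|z|\ge Y^\mu/C$ there. Dominated convergence completes the proof. ∎

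The next lemma eliminates the quarks.

**Lemma 2.** *For $s,s'$ in a bounded interval, small $\varepsilon$ and ${\rm Re}\,p\ge1/2$,*

$$
\|U-1\|\le C\varepsilon|s-s'|(1+|p|)^{1/8},\qquad|U_{GF}|\le C\varepsilon|s-s'|(1+|p|)^{-11/16}.\tag{6}
$$

*The gluon distribution obeys*

$$
g(s)=g_{\rm lin}(s)-\int_0^sds'\,\rho(s')\,[k_G+E(s,s')]*g^2(s'),\tag{7}
$$

*where $g_{\rm lin}$ is the DGLAP solution. The kernel $E(s,s',\zeta)$ vanishes for $\zeta<0$ and satisfies*

$$
|\hat E|\le C\varepsilon|s-s'|(1+|p|)^{-11/16},\qquad\|e^{-\zeta/2}E\|_{L^2(d\zeta)}\le C\varepsilon|s-s'|.\tag{8}
$$

*Proof.* Take $\sigma=\lambda/2$. For small $\varepsilon$, Eqs. (2) and (3) bound both $\|U\|$ and $|\exp\int\gamma_{GG}\,dt|$ by $C(1+|p|)^{1/32}$. Inserting this into

$$
U-1=\int_{t'}^tdt''\,\gamma U,\qquad U_{GF}=\int_{t'}^tdt''\,e^{\int_{t''}^t\gamma_{GG}}\,\gamma_{GF}(t'')\,U_{FF}(t'',t')
$$

gives Eq. (6). The gluon row of the Duhamel formula is Eq. (7), with $\hat E=(U_{GG}-1)\hat k_G+U_{GF}\hat k_F$. This gives the first bound in Eq. (8). Since $11/16>1/2$, Plancherel's theorem gives the second, and the Paley-Wiener theorem gives the support. ∎

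In the limit $\varepsilon\to0$, Eq. (7) becomes $g=e^z-\int_0^sds'\int_{-\infty}^zdz'\,g^2$. It is solved by $g_*(z,s)=e^zf(se^z)$, where $f$ is the solution, regular at the origin, of

$$
\tau f''+2f'+f^2=0,\qquad f(0)=1.\tag{9}
$$

In the radial variable $2\sqrt\tau$, this is the four-dimensional Lane-Emden equation of index two. Its integrated forms are

$$
\tau^2f'=-\int_0^\tau\tau'f^2\,d\tau',\qquad(\tau f)'=1-\int_0^\tau f^2\,d\tau'.\tag{10}
$$

**Lemma 3.** *The maximal interval of $f$ is a bounded interval $(-\tau_-,\tau_+)$, with*

$$
1+\sqrt{13}\le\tau_-\le24/5.\tag{11}
$$

*The function decreases strictly from $+\infty$ to $-\infty$, and $\int f^2$ diverges at both ends. Its zero $\tau_0$ exceeds $5$, and for $0<\tau<\tau_0$,*

$$
\frac4\tau\ln\Big(1+\frac\tau2\Big)-1\le f(\tau)\le\frac1{1+\tau/2}.\tag{12}
$$

*Proof.* Write $f=\sum a_n(-\tau)^n$. Then $(n+1)(n+2)a_{n+1}=\sum_{i+j=n}a_ia_j$, so all $a_n$ are positive:

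$$
a_0,a_1,\ldots=1,\ \tfrac12,\ \tfrac16,\ \tfrac7{144},\ \tfrac{19}{1440},\ \tfrac{37}{10800},\ \tfrac{29}{33600},\ldots
$$

Compare them with $b_n=6(n+\ell)/(6\ell)^{n+1}$, for which $b_0=1$. Direct summation gives

$$
6\sum_{i+j=n}(i+\ell)(j+\ell)-(n+1)(n+2)(n+1+\ell)=(n+1)\big[(5\ell-4)n+6\ell^2-2\ell-2\big].
$$

The bracket is positive for $6\ell=24/5$ and nonpositive for $6\ell=1+\sqrt{13}$. By induction, $a_n\ge b_n$ in the first case and $a_n\le b_n$ in the second. The radius of convergence $\tau_-$ therefore obeys Eq. (11), and $-\tau_-$ is a singular point by Pringsheim's theorem.

The first identity in Eq. (10) gives $f'<0$. While $\tau>0$ and $f>0$, it also gives $f'\le-f^2/2$, which proves the upper bound in Eq. (12). Inserting that bound into the second identity proves the lower one. Since $4\ln(7/2)>5$, we have $\tau_0>5$.

The function $h=\tau f$ obeys $h''=-h^2/\tau^2$. If it stayed positive for all $\tau>0$, it would be concave and hence nondecreasing. Then $h'\ge\int_\tau^\infty h^2\,d\tau'/\tau'^2\ge h^2/\tau$, so $(1/h)'\le-1/\tau$, which is impossible. Thus $\tau_0$ is finite.

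Beyond $\tau_0$, the function $-h$ is positive and increasing, and its second derivative with respect to $\ln\tau$ is at least $h^2$. It therefore diverges at a finite $\tau_+$. Finally, if $\int f^2$ converged at either end, Eq. (10) would keep $f$ and $f'$ bounded, and $f$ could be continued. ∎

## III. Results for nuclear PDFs and structure functions

We label the solutions of the nonlinear and linear equations by "nlin" and "lin". The scaling variable is

$$
\tau=\frac{81}{16}\frac{A}{R^2}\frac{\alpha_s^2(Q_0^2)}{Q_0^2}\frac{G(x,Q_0^2)}{\lambda}\ln\frac{Q^2}{Q_0^2},\qquad\lambda=S'(\ln1/x).\tag{13}
$$

For a positive input, $\tau>0$ corresponds to upward evolution.

**Theorem 1.** *Let the input obey Eq. (4).*

*(i) Let $\tau$ range over a compact subinterval of $(-\tau_-,\tau_+)$. For all sufficiently small $x$, Eq. (1) has a unique solution on $[x,1]$. As $x\to0$, uniformly in $\tau$,*

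$$
\frac{G_{\rm nlin}}{G_{\rm lin}}\to f(\tau),\qquad\frac{\Omega_{\rm nlin}-\Omega_{\rm lin}}{\lambda\,G_0}\to-\frac1{30}\int_0^\tau f^2\,d\tau'.\tag{14}
$$

*(ii) Fix $\tau$ outside $[-\tau_-,\tau_+]$. For all sufficiently small $x$, no solution on $[x,1]$ reaches the corresponding value of $Q$.*

*Proof of (i).* Take $Y=\ln(1/x)$, so that $s=\tau$. We work on any fixed half-line $z\le z_1\le0$, with $se^{z_1}$ in a compact subinterval of $(-\tau_-,\tau_+)$. There $g_*$ is bounded in $X^1$. By Lemma 1 and Eq. (6), $g_{\rm lin}\to e^z$ in $X^{11/16}$.

Let $\mathcal T(g)$ be the right-hand side of Eq. (7), and use the norm $\sup_se^{-\Lambda|s|}\|g(s)\|_{11/16}$. The multiplier $1/p+\hat E$ is bounded and $X^{11/16}$ is an algebra. Hence, on the set where $\|g(s)-g_*(s)\|_{11/16}\le1$ for all $s$, the map $\mathcal T$ has Lipschitz constant at most $C/\Lambda$. Fix $\Lambda$ so that this is $1/2$.

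Equation (8) gives $\mathcal T(g_*)-g_*\to0$. For large $Y$, the map is therefore a contraction of a fixed small ball about $g_*$. Its fixed point satisfies $g\to g_*$ in $X^{11/16}$, uniformly in $s$.

The difference of two bounded solutions obeys a linear Gronwall inequality in $X^0$, so it vanishes. The same argument shows that the fixed point vanishes for $y<0$. Setting $z=z_1=0$ gives the first limit in Eq. (14).

The quark row of the Duhamel formula and Eq. (6) give

$$
q-q_{\rm lin}=-\frac\lambda{30}\int_0^sds'\rho\,g^2+O(\varepsilon)\quad\text{in }X^{9/16}.\tag{15}
$$

Since $9/16>1/2$ and $\varepsilon=o(\lambda)$, the second limit follows.

*Proof of (ii).* Take $\tau=\tau_1>\tau_+$. The other case follows by $s\to-s$, because the sign of the nonlinear term is not used. Suppose that solutions exist along a sequence with $Y\to\infty$ and $\varepsilon\to0$.

Choose $z_*<0$ with $\tau_+e^{-z_*}<\tau_1$. Then choose $c>0$ with $c\tau_1<-z_*$, and $Z>-z_*$ with $\tau_1e^{-Z}<\tau_+$. Put $d=-z-cs$ and

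$$
\varphi=(\tau_1-s)^2d^2\quad\text{on }D=\{z\ge-Z,\ 0\le s\le\tau_1,\ d\ge0\},
$$

with $\varphi=0$ elsewhere. Multiplying Eq. (7) by $\varphi$ and integrating gives

$$
\iint\varphi\,(g_{\rm lin}-g)=\iint w\,g^2,\qquad w(z',s')=\rho(s')\int_{s'}^{\tau_1}\!ds\int_0^\infty\!d\zeta\,[1+E(s,s',\zeta)]\,\varphi(z'+\zeta,s).\tag{16}
$$

Let $(z',s')\in D$, evaluate $d$ at this point, and put $\Delta=\min(\tau_1-s',d/c)$. The integrand vanishes unless $s-s'<\Delta$ and $\zeta<d$. In that rectangle $\varphi\le\varphi(z',s')$, while $\varphi\ge\varphi(z',s')/8$ for $s-s'<\Delta/4$ and $\zeta<d/4$.

By Eq. (8) and the Cauchy-Schwarz inequality, the term with $E$ is at most $C\varepsilon\varphi\Delta^2d^{1/2}\le C\varepsilon\varphi\Delta d$. For small $\varepsilon$ it follows that

$$
w\ge\varphi\,\Delta\,d/200\quad\text{on }D.
$$

In particular, $\varphi^2/w$ is bounded on $D$.

For $z'<-Z$ we have $|w|\le Ce^{-z'/2}$, and part (i) gives $g^2\le Ce^{z'}$. This region contributes a bounded amount to Eq. (16). At all remaining points $w=0$. The finite number $J=\iint_Dwg^2$ thus obeys $J\le C+CJ^{1/2}$, so it is bounded along the sequence.

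By part (i) and uniqueness, $g\to g_*$ pointwise where $se^z<\tau_+$. Fatou's lemma then makes $\varphi\,\Delta\,d\,g_*^2$ integrable over that part of $D$. But for $z$ near $z_*$, the curve $s=\tau_+e^{-z}$ lies in the interior of $D$, and $\int g_*^2\,ds$ diverges there by Lemma 3. This is a contradiction. ∎

Theorem 1 establishes, in the small-$x$ limit, the gluon trends observed in Ref. [6]. The correction grows with $A$ and $1/x$ because $f$ is monotonic. The input enters only through $\tau$, and the splitting functions drop out. Downward evolution has the larger effect, since the positivity of the $a_n$ and Eq. (10) imply

$$
f(-\tau)-1>\tau/2>1-f(\tau),\qquad0<\tau<\tau_-.
$$

For example, summing the displayed coefficients and bounding the tail by the $b_n$ gives $f(1)\simeq0.63$ and $f(-1)\simeq1.73$.

Freezing the slope $\lambda$ in the recombination integral, as in Regge-type solutions, would give $1/(1+\tau/2)$ in place of $f$. This already fails at second order. It puts the downward singularity at $\tau=-2$, and it misses both the zero and the upward singularity.

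At fixed $Q\ne Q_0$ one has $|\tau|\to\infty$ as $x\to0$. Thus **no GLR-MQ solution with an input of the form (4) extends to all $x$, in either direction of evolution.** For a positive power-like input and $Q\to Q_0$, the solution ends at

$$
x_*=\left[\frac{\kappa(0)N\,|\ln(Q^2/Q_0^2)|}{\lambda\,\tau_\pm}\right]^{1/\lambda}[1+o(1)].\tag{17}
$$

The structure functions follow from the same estimates. The transforms of the NLO coefficient functions grow at most as $\ln^2|\omega|$, so they map $X^{9/16}$ to continuous functions. For a power-like input and $i=2,L$, we obtain

$$
\frac{(F_i^A)_{\rm nlin}-(F_i^A)_{\rm lin}}{\langle e^2\rangle\,G_0(x)}\to\int_0^1dv\,v^\lambda\big[C_{iq}(v)\,h_F(\tau v^\lambda)+C_{ig}(v)\,h_G(\tau v^\lambda)\big].\tag{18}
$$

Here $h_G=f-1$, $h_F=-(\lambda/30)\int_0^\tau f^2$, and $\langle e^2\rangle$ is the mean squared quark charge. The $C_{ij}$ include their factors of $\alpha_s(Q_0^2)$ and the Born term. The correction thus enters the leading term of $F_L^A$ at full strength, while in the Born term of $F_2^A$ it carries the factor $\lambda/30$.

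At fixed $A$, Theorem 1 concerns evolution steps that shrink as $x\to0$. We now turn to a fixed range $|t|\le T$, such as 2–10 GeV, over which the splitting functions do not drop out. Write $\kappa=(A/R^2)\bar\kappa(t)$ and $\xi=(A/R^2)\,x^{-\lambda}$.

**Theorem 2.** *Let the input be power-like and belong to $H^r_{\rm loc}(\mathbb R)$ for an integer $r>1/2+c_\gamma T$. Assume that $u_0-c_0(0)e^{\lambda y}$ and its first $r$ derivatives are $O(e^{(\lambda-\nu)y})$ at large $y$, for a constant vector $c_0(0)$ and some $0<\nu<\lambda/2$. Then there are $\xi_0,\xi_1,x_1>0$, independent of $A/R^2$, such that the following holds for $x\le x_1$ and $|t|\le T$.*

*If $|t|\xi\le\xi_0$, there is a unique solution on $[x,1]$, and*

$$
u(x,Q^2)=x^{-\lambda}\Big[\sum_{n\ge0}\xi^nc_n(t)+O(x^\nu)\Big].\tag{19}
$$

*The terms of the series are bounded by $C2^{-n}$. They are given by $c_0(t)=U(t,0;\lambda)c_0(0)$ and*

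$$
c_n(t)=-\int_0^tdt'\,\bar\kappa(t')\,U\big(t,t';(n+1)\lambda\big)\begin{pmatrix}1/30\\1/[(n+1)\lambda]\end{pmatrix}\sum_{i+j=n-1}c_i^G(t')\,c_j^G(t').\tag{20}
$$

*If $|t|\xi\ge\xi_1$, there is no solution on $[x,1]$.*

*Proof.* Put $V=e^{-\lambda Y}u$ with $Y=\ln(1/x)$, regarded as a function of $z\le0$. Use the norm $\sup_{t'}\|V(t')\|_{r-c_\gamma|t'|}$, with $t'$ between $0$ and $t$. By Eq. (3), the decreasing index absorbs the derivatives lost in linear evolution. All the indices exceed $1/2$, so the algebra property holds uniformly.

The Duhamel formula reads $V=V_{\rm lin}+B(V,V)$, where the bilinear map $B$ has norm at most $C|t|\xi$. Its iteration is majorized by the Catalan series. For small $|t|\xi$, the iteration converges geometrically and is Lipschitz in the input. Uniqueness follows by repeating the short-step argument of Theorem 1.

By hypothesis, $V(0)=c_0(0)e^z+O(x^\nu)$ in $X^r$. Replacing the input by $c_0(0)e^z$ therefore changes $V$ by $O(x^\nu)$. For this input, the term of order $\xi^n$ is proportional to $e^{(n+1)z}$, on which each multiplier acts by its value at $p=n+1$. This gives Eqs. (19) and (20).

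For the last claim, note that $\varepsilon\propto1/\xi$ and $|\tau|\propto|t|\xi$. A large $\xi_1$ makes $\varepsilon$ small and $|\tau|>1+\max(\tau_-,\tau_+)$. The proof of Theorem 1(ii) used only $Y\to\infty$ and $\varepsilon\to0$, so it applies uniformly in $A/R^2$. ∎

Equation (19) is a form of geometric scaling [15], and it parallels the expansion of the dipole equation in multiple exchanges [16]. At fixed input per nucleon, the nonlinear effect depends on $A$ and $x$ only through $A^{1/3}x^{-\lambda}$, up to $O(x^\nu)$. As long as the end point lies below $x_1$, it stays within constant factors of $(A^{1/3}|t|)^{1/\lambda}$.

The coefficient $c_1$ also exhibits the competition behind the quark suppression that Ref. [6] found in downward evolution. Its quark component contains $U_{FF}/30+U_{FG}/(2\lambda)$. In leading-order downward evolution $U_{FF}>0>U_{FG}$, so weak mixing suffices to reverse the sign of the direct term.

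We finally ask whether antishadowing removes the singularities. The Zhu-Ruan equations have the form (1), with a different constant in $\kappa$ and with the source $G^2$ restricted to $x\le1/2$. Their kernels are bounded, have bounded variation, and vanish for arguments $\eta<-\ln2$. With $v=e^{-\eta}$, the gluon kernel is

$$
K_G(\eta)={\rm sgn}(\eta)\,\Pi(v),\qquad\Pi(v)=(2-v)H(v),\qquad0<v<2.\tag{21}
$$

Here $H=77-34(1-v)^2+29(1-v)^4$ in Ref. [8], and $H=47+36(1-v)^2+16(1-v)^4$ in Ref. [7]. Both are positive and symmetric about $v=1$. Hence

$$
\hat K_G(\omega)=\int_0^1dv\,v(2-v)H(v)\big[v^{\omega-2}-(2-v)^{\omega-2}\big]>0,\qquad0<\omega<2.\tag{22}
$$

The evolution at $x$ now involves $x/2$, so the equations cannot be restricted to an interval $[x,1]$.

**Theorem 3.** *Let $K_F$ and $K_G$ have bounded variation and vanish for $\eta<-\ln2$. Assume that $K_G\le0$ for $\eta<0$, that $\inf_{\eta>0}K_G>0$, and that $\hat K_G(\omega)>0$ for some $\omega>\lambda$. For a power-like input of either sign and any $t_1\ne0$, there is no weak solution between $0$ and $t_1$ with*

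$$
\iint dt\,dy\,e^{-\omega y}G^2<\infty.\tag{23}
$$

*In particular, the Zhu-Ruan equations have no solution with $G=O(x^{-a})$, uniformly in $Q$, for any $a<1$.*

*Proof.* Suppose that a solution exists, and rescale as in Eq. (5). Choose the sign of $\theta$ so that $0\le s\le1$ points toward $t_1$. This affects only the sign of the nonlinear term, which is not used. Put $\zeta_0=\lambda\ln2$ and $b=\omega/\lambda>1$.

The proof of Lemma 2 gives Eq. (7) and the $L^2$ bound in Eq. (8), with the kernels now supported in $\zeta\ge-\zeta_0$. Since $\varepsilon=O(e^{-\lambda Y})$, we have $\varepsilon'=\varepsilon e^{\lambda Y/2}\to0$. Applying Eq. (6) at every base point gives $|g_{\rm lin}-g_0|\le C\varepsilon e^z$ and $|g_0|\le Ce^z$ for all $z$.

We derive incompatible upper and lower bounds on a weighted integral of $g^2$. Below, $g^2$ includes the restriction to $x\le1/2$.

*Upper bound.* For $M\ge1$ define

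$$
\Phi(z)=\frac1M\min\{1,e^{-b(z-M)}\}\quad(z\ge0),\qquad\Phi(z)=0\quad(z<0),\qquad W(z)=\int_z^\infty\Phi.
$$

Then $W\ge1$ for $z\le0$, and

$$
I_M=\int\frac{\Phi^2}{W}\,dz=\frac{1+\ln(1+bM)}{M}\to0\quad(M\to\infty).
$$

Write $k_G=\tilde k+k_1\mathbf 1_{\zeta>0}$. Choose $k_1>0$ so small that $\tilde k\ge0$ for $\zeta>0$ and $\int\tilde k\,e^{-b\zeta}d\zeta\ge0$. Since $\Phi e^{bz}$ is nondecreasing, $\tilde k(\zeta)\Phi(z+\zeta)\ge\tilde k(\zeta)e^{-b\zeta}\Phi(z)$ for both signs of $\zeta$. Therefore

$$
\int k_G(\zeta)\,\Phi(z+\zeta)\,d\zeta\ge k_1W(z),
$$

with $k_1$ independent of $M$. Equation (8) and the Cauchy-Schwarz inequality also give $|\int E\,\Phi(z+\zeta)\,d\zeta|\le C_M\varepsilon'W(z)$ for $z\ge-\lambda Y$.

Let $\Psi_1=(1-s)^2$ and $\Psi_2=s^2(1-s)^2$. Both satisfy $\Psi_i'^2\le4\Psi_i$ and $|\Psi_i'|\le2(1-s)$. The integrals $J_i=\iint\Psi_iWg^2$ are finite by Eq. (23). Multiply Eq. (7) by $-\Psi_i'\Phi$, integrate, and use $\rho\ge1/2$. This gives

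$$
\frac{k_1}2J_i\le2\sqrt{I_MJ_i}+\Big|\iint\Psi_i'\,\Phi\,g_{\rm lin}\Big|+C_M\varepsilon'J_1.\tag{24}
$$

For $i=1$, this shows that $J_1\le C_M$ at large $Y$. For $i=2$, the middle term tends to zero because $\int_0^1\Psi_2'\,ds=0$. Hence

$$
\limsup_{Y\to\infty}J_2\le16\,I_M/k_1^2.\tag{25}
$$

*Lower bound.* The bound on $J_1$ with $M=1$ gives $\int_0^{1/2}ds\int_{z'\le2\zeta_0}g^2\le C$ at every large base point. Apply it at $Y'=Y+z/\lambda$ with $z\le0$. The two rescaled solutions are related by

$$
g_Y(z',s)=\chi\,g_{Y'}(z'-z,\chi s),\qquad\chi=G_0(Y')/G_0(Y)\le\min(1,Ce^z).
$$

It follows that

$$
\int_0^{1/2}ds\int_{z'\le z+2\zeta_0}dz'\,g^2\le Ce^z,\qquad-\lambda Y\le z\le0.\tag{26}
$$

Base points that are not large are covered by monotonicity of the integral in $z$.

Now take $s\le1/2$ and $z\le\zeta_0$ in Eq. (7). Since $k_G$ is bounded, Eq. (26) bounds its contribution by $Ce^z$. By Young's inequality, the contribution of $E$ has norm $O(\varepsilon')$ in $L^2(-\infty,\zeta_0)$. Thus $\|g(s)\|_{L^2(-\infty,\zeta_0)}\le C$. Inserting this bound into Eq. (7) once more gives

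$$
\|g(s)-e^z\|_{L^2(-1,0)}\le Cs+o(1).
$$

There is consequently an $s_0>0$, independent of $M$, such that $\|g(s)\|_{L^2(-1,0)}\ge1/2$ for $s\le s_0$ and large $Y$. Hence $J_2\ge\frac14\int_0^{s_0}\Psi_2\,ds$. For large $M$ this contradicts Eq. (25).

The last assertion follows from Eq. (22) by choosing $\max(2a,\lambda)<\omega<2$. ∎

Exact momentum conservation does not avoid this result. Suppose the antishadowing term of Ref. [7] is taken to be half the shadowing integral at $x/2$, which conserves momentum identically. Then $\hat K_G=(1-2^{\omega-1})\int_0^1v^{\omega-1}\Pi\,dv$ is positive for $\omega<1$. For $v<1$, the kernel $\Pi(v)-\Pi(v/2)/2$ is a polynomial in $1-v$ with positive coefficients and constant term $17/4$. Theorem 3 therefore applies for every $\lambda<\omega<1$.

## IV. Conclusions

We determined the small-$x$ behavior of GLR-MQ evolution for nPDFs to all orders in recombination, at NLO and NNLO. For all inputs of the form (4), the gluon ratio tends to the same Lane-Emden function. This accounts for the dependence on $x$ and $A$, the asymmetry between the two directions, and the insensitivity to the input found numerically in Ref. [6]. For power-like inputs and finite ranges of $Q$, the correction is given by the convergent series (19).

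The solutions do not saturate. They end at a finite $x$, whose position is given sharply by Eq. (17) for short evolution steps. With antishadowing and a power-like gluon input, no solution exists in the class (23). The lower end of a numerical $x$ grid is then an additional prescription that cannot be removed within this class. This does not imply that fits at moderate $x$ are sensitive to it.

These results are asymptotic. We have not evaluated the constants in Theorem 2 for a particular nPDF set, and we have not recomputed the percentages of Ref. [6] at $x=10^{-5}$. Inputs that stay bounded at small $x$, such as those capped at the saturation limit, are not covered. Finally, the singularities in Theorem 1 lie where recombination dominates splitting, so they mark the failure of the quadratic truncation and are not predictions of QCD.
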